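\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ext}{Ext}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\MAl}{\mathsf{MA}_{\sigma\text{-}\mathrm{linked}}}

\begin{document}

\title[Injectivity of $\ell_\infty/c_0$ below the continuum]{Injective and automorphic properties of $\ell_\infty/c_0$ for all spaces of density below the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

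\begin{abstract}
We solve a problem of Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno by proving that the following are consistent, with the continuum $\cc$ as large as desired:
\begin{enumerate}
\item every operator $T$ from a Banach space of density less than $\cc$ into $\ell_\infty/c_0$ has, on every superspace, an extension of norm at most $2\|T\|$;
\item every isomorphism between subspaces of $\ell_\infty/c_0$ of density less than $\cc$ is the restriction of an automorphism.
\end{enumerate}
Koszmider and Rojek had obtained such extensions for the spaces $c_0(\kappa)$. We show in {\sf ZFC} that neither the constant $2$ nor the bound on the density can be improved. In fact, $\ell_\infty/c_0$ is neither $c_0(\kappa)$-extensible nor $c_0(\kappa)$-automorphic when $\mathfrak a\leq\kappa\leq\cc$.

For superspaces of density less than $\cc$, statement (1) follows from Martin's axiom for $\sigma$-linked orders. For arbitrary superspaces it is refuted by the Proper Forcing Axiom, which we show to imply that $\ell_\infty(\omega_1)$ does not embed into $\ell_\infty/c_0$.
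\end{abstract}

\maketitle

\section{Introduction}

Our notation is collected in Section~2. A Banach space $X$ is {\sl injective} if operators into $X$ can always be extended from a subspace to the whole space. We study the following weaker properties, together with their counterparts for isomorphisms.

\begin{definition}[\cite{aleph, book, KR}]
Let $X, Y$ be Banach spaces, $\kappa$ an uncountable cardinal and $C\geq 1$.
\begin{itemize}
\item $X$ is universally $\kappa$-injective (universally $Y$-injective) if each operator $T$ into $X$ whose domain has density less than $\kappa$ (is isomorphic to $Y$) extends to each superspace of the domain. If only superspaces of density less than $\kappa$ are considered, $X$ is called $\kappa$-injective. We write $(C,\kappa)$ in place of $\kappa$ if the extensions can be found with norm at most $C\|T\|$.
\item $X$ is $Y$-extensible if each operator into $X$ defined on a copy of $Y$ in $X$ extends to $X$.
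\item $X$ is $Y$-automorphic if each isomorphism between copies $Y_1, Y_2\subseteq X$ of $Y$, where $X/Y_1$ and $X/Y_2$ have equal densities, extends to an automorphism of $X$.
\item $X$ is $\kappa$-extensible ($\kappa$-automorphic) if it is $Y$-extensible ($Y$-automorphic) for all $Y$ of density less than $\kappa$.
\end{itemize}
\end{definition}

The space $\ell_\infty/c_0$ is universally $\omega_1$-injective and $\omega_1$-automorphic (\cite{book}). By a theorem of Amir it is not injective, and Rosenthal's results \cite{rosenthal} show that it is not even universally $c_0(\cc)$-injective. Gaps in $\wp(\N)/Fin$ prevent it from being $(1,\omega_2)$-injective (\cite{aleph}). This leaves the uncountable densities below $\cc$, and Problem 12 of \cite{book} asks whether $\ell_\infty/c_0$ can be universally $\kappa$-injective for some $\kappa>\omega_1$.

The closest earlier work is that of Koszmider and Rojek \cite{KR}, who dealt with the domains $c_0(\kappa)$. They proved that $\ell_\infty/c_0$ is $c_0(\kappa)$-automorphic under $\MAl(\kappa)$, and that in a model from \cite{bfz} it is universally $c_0(\kappa)$-injective for all $\kappa<\cc$. They also showed that it is not universally $c_0(\mathfrak a)$-injective, and that it is neither $c_0(\omega_1)$-extensible nor $c_0(\omega_1)$-automorphic if $\mathfrak a=\omega_1$. Their positive results depend on the local structure of $c_0(\kappa)$, and Problem 12 is left open in \cite{KR}. Our main result solves it.

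\begin{theorem}\label{main}
Let $\lambda$ be an uncountable cardinal with $\lambda^{<\lambda}=\lambda$. There is a c.c.c. forcing extension in which $\cc=\lambda$ and
\begin{enumerate}
\item $\ell_\infty/c_0$ is universally $(2,\cc)$-injective,
\item $\ell_\infty/c_0$ is $\cc$-extensible and $\cc$-automorphic,
\item for $\omega\leq\kappa<\cc$, each subspace of $\ell_\infty/c_0$ of density $\kappa$ lies in a subspace isomorphic to $\ell_\infty(\kappa)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{model} gives (1), and (2) follows by Lemma \ref{shear}. For (3), extend an embedding of $c_0(\kappa)$ into $\ell_\infty/c_0$ to $\ell_\infty(\kappa)$. By Lemma \ref{rosenthal}~(2), $\ell_\infty/c_0$ contains a copy of $\ell_\infty(\kappa)$. A subspace of density $\kappa$ embeds into this copy, and by Lemma \ref{shear} the embedding extends to an automorphism. Take the preimage of the copy.
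\end{proof}

The constant, the range of densities and the assumption on $\lambda$ are all optimal:

\begin{theorem}\label{main-zfc} The following hold in {\sf ZFC}.
\begin{enumerate}
\item If $\mathfrak a\leq\kappa\leq\cc$, then $\ell_\infty/c_0$ is neither $c_0(\kappa)$-extensible nor $c_0(\kappa)$-automorphic.
\item If $C<2$, then $\ell_\infty/c_0$ is not $(C,\omega_2)$-injective.
\item If $\ell_\infty/c_0$ is universally $\cc$-injective, then $\cc^{<\cc}=\cc$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (1) and (2) are Propositions \ref{not-ext} and \ref{two}. In (3), as in the previous proof, $\ell_\infty(\kappa)$ embeds into $\ell_\infty/c_0$ for all infinite $\kappa<\cc$, so $\cc^\kappa=2^\kappa\leq\cc$.
\end{proof}

Items (2) and (3) are routine, and the new part is (1). Together, Theorems \ref{main} and \ref{main-zfc} answer all six items of Questions 6.1 of \cite{KR}. Neither the $\cc$-automorphic property nor $\cc$-extensibility of $\ell_\infty/c_0$ implies {\sf CH}, while the corresponding properties for $c_0(\cc)$ and $c_0(\mathfrak a)$ fail outright.

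When the superspace is small too, no special model is needed.

\begin{theorem}\label{main-ma}
Let $\kappa$ be an infinite cardinal. Under $\MAl(\kappa)$ the space $\ell_\infty/c_0$ is $(2,\kappa^+)$-injective.
\end{theorem}

\begin{proof} This is Proposition \ref{ma}. \end{proof}

By \cite[Proposition 2.1]{aleph}, $\MAl(\kappa)$ therefore gives
$\Ext^2(X,c_0)=\Ext(X,\ell_\infty/c_0)=0$
for every Banach space $X$ of density at most $\kappa$. For recent nonvanishing results on the groups $\Ext^n(X,c_0)$ under {\sf CH}, see \cite{LHS}. The restriction on the superspace in Theorem \ref{main-ma} matters even under much stronger axioms:

\begin{theorem}\label{main-pfa}
Assume {\sf PFA}. Then $\ell_\infty/c_0$ contains no isomorphic copy of $\ell_\infty(\omega_1)$ and is not universally $c_0(\omega_1)$-injective.
\end{theorem}

\begin{proof} Both assertions follow from Proposition \ref{pfa}. \end{proof}

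Thus under {\sf PFA} the space $\ell_\infty/c_0$ is $\omega_2$-injective without being universally $\omega_2$-injective. A different application of {\sf PFA} to operators into $\ell_\infty/c_0$ is due to Dow \cite{dow}.

Several of our tools have precedents. Martin's axiom was used by Avil\'es and Todorcevic \cite{AT} to exclude triple gaps with few generators and to study small subsets of $\ell_\infty/c_0$, and by Marciszewski and Plebanek \cite{MP} to show that certain twisted sums with $c_0$ are trivial. Theorem \ref{main-ma} can be viewed as a linear counterpart of the result on triple gaps. Building one generic map along a whole iteration, while its domain keeps growing, is an idea of Laver \cite{laver}, applied to Boolean algebras by Baumgartner, Frankiewicz and Zbierski \cite{bfz}. The main new step here is the amalgamation of two finite systems of linear inequalities at the midpoint of two solutions (Lemmas \ref{link} and \ref{labels}). This is where the constant $2$ comes from.

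Section 2 contains preliminaries. The negative results are proved in Sections 3 and 4, in {\sf ZFC} and under {\sf PFA} respectively. In Section 5 we introduce the order which extends one operator, and in Section 6 we construct the model for Theorem \ref{main}. Section 7 lists what we leave open.

\section{Preliminaries}

\subsection{General terminology and notation}

Banach spaces are real, and operators are linear and bounded. The characteristic function of $A$ is $1_A$. We write $\pi:\ell_\infty\to\ell_\infty/c_0$ for the quotient map, so $\|\pi(f)\|=\limsup_i|f(i)|$. We identify $\ell_\infty/c_0$ with $C(\N^*)$, where $\N^*=\beta\N\setminus\N$. The clopen subset of $\N^*$ determined by $A\subseteq\N$ is $[A]$. We often use the fact that between a closed subset of $\N^*$ and an open superset there is a clopen set.

Almost disjoint families are infinite, consist of infinite sets and are indexed without repetitions. The least size of a maximal one is $\mathfrak a$. If $\mathcal A$ is almost disjoint, the functions $1_{[A]}$, $A\in\mathcal A$, are isometrically equivalent to the basis of $c_0(\mathcal A)$. Two families $\mathcal A,\mathcal B$ of subsets of $\N$ are {\sl separated} if for some $C\subseteq\N$ the sets $A\setminus C$ and $B\cap C$ are finite for all $A\in\mathcal A$ and $B\in\mathcal B$.

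For forcing we follow \cite{kunen}. An order is $\sigma$-linked if it is a countable union of sets of pairwise compatible elements. $\MAl(\kappa)$ is Martin's axiom for such orders and $\kappa$ dense sets; it implies $\kappa<\cc$. {\sf PFA} is the analogous axiom for proper orders and $\omega_1$ dense sets.

\subsection{Operators into $\ell_\infty/c_0$}

\begin{lemma}[{\cite[Lemma 1.1 and Proposition 1.2]{rosenthal}}]\label{rosenthal}
Let $\Gamma$ be an infinite set.
\begin{enumerate}
\item Let $(\mu_\xi)_{\xi\in\Gamma}$ be a uniformly bounded family of finitely additive measures on the power set of some set, let $(d_\xi)_{\xi\in\Gamma}$ be pairwise disjoint subsets of that set, and let $\varepsilon>0$. There is $\Gamma'\subseteq\Gamma$ with $|\Gamma'|=|\Gamma|$ such that $|\mu_\xi|(\bigcup\{d_\eta:\eta\in\Gamma'\setminus\{\xi\}\})<\varepsilon$ for all $\xi\in\Gamma'$.
\item An operator on $\ell_\infty(\Gamma)$ which is bounded below on $c_0(\Gamma)$ is bounded below on $\ell_\infty(\Gamma')$ for some $\Gamma'\subseteq\Gamma$ with $|\Gamma'|=|\Gamma|$.
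\end{enumerate}
\end{lemma}

The next lemma is in the spirit of Lindenstrauss and Rosenthal \cite{LR}; compare also \cite[Section 2]{aleph}.

\begin{lemma}\label{shear}
Suppose that $Y$ has density less than $\cc$ and $\ell_\infty/c_0$ is $Y$-extensible. Then every isomorphism $U:X_1\to X_2$ between copies of $Y$ in $\ell_\infty/c_0$ extends to an automorphism.
\end{lemma}

\begin{proof}
Take a dense subset of $X_1\cup X_2$ of size less than $\cc$, and for each $f$ in it choose a point of $\N^*$ where $|f|$ attains its maximum. As there is an almost disjoint family of size $\cc$, there is an infinite $M\subseteq\N$ such that $[M]$ contains none of these points. Let $P_0,P_1$ be the multiplications by $1_{[\N\setminus M]}$ and $1_{[M]}$, with ranges $Q_0,Q_1$. Then $C(\N^*)=Q_0\oplus Q_1$, and $P_0$ is isometric on $X_1$ and on $X_2$. Fix an isometry $J:C(\N^*)\to Q_1$.

The spaces $P_0[X_1]$, $J[X_1]$ and $P_0[X_2]$ are copies of $Y$. Extending operators from them and composing with $P_0$ or $P_1$, we get $G_1,G_3:Q_0\to Q_1$ and $G_2:Q_1\to Q_0$ such that for $x\in X_1$
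\[
G_1P_0x=Jx-P_1x,\quad G_2Jx=P_0Ux-P_0x,\quad G_3P_0Ux=P_1Ux-Jx.
\]
The maps sending $(f,g)$ to $(f,g+G_1f)$, to $(f+G_2g,g)$ and to $(f,g+G_3f)$ are automorphisms of $Q_0\oplus Q_1$. Applied in this order they act on $x\in X_1$ by
\[
(P_0x,P_1x)\mapsto(P_0x,Jx)\mapsto(P_0Ux,Jx)\mapsto(P_0Ux,P_1Ux).\qedhere
\]
\end{proof}

\subsection{Around Fourier--Motzkin elimination}\label{s-systems}

Let $H$ be a vector space over $\Q$ and $I$ a linearly ordered set. For $F\subseteq I$ put
\[
E_F=H\oplus\bigoplus_{\beta\in F}\Q e_\beta .
\]
For $w\in E_I$ let $\supp w$ be the finite set of those $\beta$ for which $e_\beta$ has a nonzero coefficient in $w$. If $w\notin H$, let $c(w)$ be the coefficient at $\max\supp w$. A {\sl functional} on $E_F$ is a $\Q$-linear map into $\Q$. For a functional $\phi$ on $H$ and $x\in\Q^F$, let $\phi\oplus x$ be the extension of $\phi$ to $E_F$ which sends $e_\beta$ to $x(\beta)$.

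\begin{definition}
A bound in $E_F$ is a pair $(w,t)\in E_F\times\Q_{>0}$, and a system is a finite set of bounds. A functional $u$ solves a system $A$ if $|u(w)|\leq t$ for all $(w,t)\in A$. If also $u|H=\phi$, then $u$ is a solution over $\phi$. For $J\subseteq I$ let $A|J=\{(w,t)\in A:w\in E_J\}$.

A system $A$ is closed if for all $(w,t),(w',t')\in A$ with $w,w'\notin H$ and $\max\supp w=\max\supp w'$ it contains the bound
\begin{equation}\label{elim}
\Big(\frac{w}{c(w)}-\frac{w'}{c(w')},\ \frac{t}{|c(w)|}+\frac{t'}{|c(w')|}\Big).
\end{equation}
\end{definition}

The vector in \eqref{elim} is supported in $\supp w\cup\supp w'$, strictly below the common maximum. So, going once through the indices that occur in a system $A$ in decreasing order, we obtain the least closed system $\overline A\supseteq A$. It is finite, it involves no new indices, and $A\subseteq B$ implies $\overline A\subseteq\overline B$.

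\begin{lemma}\label{FM}
Let $A$ be a system and $J$ an initial segment of $I$.
\begin{enumerate}
\item $A$ and $\overline A$ have the same solutions. If $\|\cdot\|$ is a seminorm and $\|w\|<t$ for all $(w,t)\in A$, then the same is true for $\overline A$.
\item If $A$ is closed, then each functional on $E_J$ which solves $A|J$ extends to a solution of $A$.
\item If $A$ is closed and $B\supseteq A|J$ is a closed system in $E_J$, then $A\cup B$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is the triangle inequality. In (3), two bounds of $A\cup B$ with the same largest index are both in $B$ if this index is in $J$, and both in $A$ otherwise.

For (2), we define $u(e_\beta)$ for the indices $\beta\notin J$ occurring in $A$, in increasing order, so that all bounds of $A$ on which $u$ is already defined are satisfied. A bound $(w,t)\in A$ with largest index $\beta$ has the form $w=c(w)(e_\beta-v)$, where $u(v)$ is already defined. It requires $u(e_\beta)$ to lie in the closed interval with center $u(v)$ and radius $t/|c(w)|$. Any two such intervals meet, because $u$ satisfies \eqref{elim}. They are finitely many and have rational endpoints, so they have a common rational point, which we take as $u(e_\beta)$. At the remaining indices put $u(e_\beta)=0$.
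\end{proof}

\section{Obstructions to extending operators in {\sf ZFC}}

\begin{proposition}\label{two}
If $C<2$, then $\ell_\infty/c_0$ is not $(C,\omega_2)$-injective.
\end{proposition}

\begin{proof}
Let $\{A_\xi:\xi<\omega_1\}$ be a Luzin family, an almost disjoint family no two disjoint uncountable subfamilies of which are separated (see \cite{douwen}). Let $z\in\{-1,1\}^{\omega_1}$ take each value uncountably often. Suppose that the isometry on $c_0(\omega_1)$ given by $1_{\{\xi\}}\mapsto1_{[A_\xi]}$ has an extension $S$ to $c_0(\omega_1)+\mathbb Rz\subseteq\ell_\infty(\omega_1)$ with $\|S\|\leq C$. Since $\|z-2z(\xi)1_{\{\xi\}}\|=1$, we have $|S(z)-2z(\xi)|\leq C$ on $[A_\xi]$. Hence a clopen set between $\{S(z)\geq2-C\}$ and $\{S(z)>0\}$ separates $\{A_\xi:z(\xi)=1\}$ from $\{A_\xi:z(\xi)=-1\}$, a contradiction.
\end{proof}

Let $\TT=2^{<\omega}$, and for $x\in2^\N$ let $A_x=\{x|n:n\in\N\}$. The way maximality is used below to increase a norm comes from \cite[Section 4]{KR}. There the operator is defined on $\ell_\infty^c(\kappa)$, the space of bounded countably supported functions, which need not embed into $\ell_\infty/c_0$. We show that the tree $\TT$ provides enough countable sums to replace that space.

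\begin{lemma}\label{tree}
Suppose that $X\subseteq2^\N$ and $\{B_x:x\in X\}$ is a maximal almost disjoint family. No operator $S:\ell_\infty(\TT)\to C(\N^*)$ which vanishes on $c_0(\TT)$ satisfies $S(1_{A_x})=1_{[B_x]}$ for all $x\in X$.
\end{lemma}

\begin{proof}
First note that if $B\subseteq\N$ has infinite intersection with infinitely many $B_x$, then it has infinite intersection with uncountably many. Otherwise list these sets as $B_{x_n}$, $n\in\N$, and pick a point from each $(B\cap B_{x_n})\setminus\bigcup_{m<n}B_{x_m}$; the set of these points contradicts maximality. In particular $X$ is uncountable.

Suppose that $S$ exists, and put $\mu_p(V)=S(1_V)(p)$ for $p\in\N^*$ and $V\subseteq\TT$. These are finitely additive measures of norm at most $\|S\|$ which vanish on finite sets. Let $\br(V)$ be the set of all $y\in2^\N$ such that every $y|m$ has an extension in $V$, and call $V$ {\sl thin} if $\br(V)$ is countable. We have $\br(V\cup V')=\br(V)\cup\br(V')$ and $\br(A_x)=\{x\}$, and $A_x\cap V$ is finite if $x\notin\br(V)$. A {\sl cone of level $n$} is a set $C(y,n)=\{s\in\TT:s\supseteq y|n\}$, where $y\in2^\N$. We reach a contradiction by proving the following for all $k\geq1$.

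\begin{itemize}
\item[$(*)_k$] For every thin $D$ and $n\in\N$ there are a thin set $V$, disjoint from $D$ and covered by $k$ cones of level $n$, and points $x\in X\setminus\br(D)$ and $p\in[B_x]$ such that $\mu_p(V)\geq k/2$.
\end{itemize}

For $k=1$ take any $x\in X\setminus\br(D)$, any $p\in[B_x]$ and a suitable cofinite subset $V$ of $A_x$.

Assume $(*)_k$ and fix $D$ and $n$. Recursively, let $V_j,x_j,p_j$ be given by $(*)_k$ for the thin set $D\cup\bigcup_{i<j}(V_i\cup A_{x_i})$ and the level $n+j$. The sets $V_j$ are pairwise disjoint and the points $x_j$ are distinct. Say $V_j\subseteq\bigcup_{l<k}C(y_j^l,n+j)$. By compactness and Lemma \ref{rosenthal}~(1) there are an infinite $M\subseteq\N$ and points $y^l\in2^\N$ such that $(y^l_j)_{j\in M}$ converges to $y^l$ and $y_j^l|n=y^l|n$ for $l<k$ and $j\in M$, and such that $V'=\bigcup_{j\in M}V_j$ satisfies
\[
\mu_{p_j}(V')>k/2-1/4\qquad(j\in M).
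\]

The set $V'$ is disjoint from $D$ and covered by the cones $C(y^l,n)$. It is also thin. Indeed, if $y|m\neq y^l|m$ for all $l<k$, then only finitely many $V_j$ with $j\in M$ contain an extension of $y|m$. Therefore $\br(V')\subseteq\{y^l:l<k\}\cup\bigcup_j\br(V_j)$.

Choose $B\subseteq\N$ with
\[
\{S(1_{V'})\geq k/2-1/4\}\subseteq[B]\subseteq\{S(1_{V'})>k/2-1/2\}.
\]
Since $p_j\in[B\cap B_{x_j}]$ for $j\in M$, the first paragraph gives $x\in X\setminus\br(D\cup V')$ with $B\cap B_x$ infinite. Let $A$ be a cofinite subset of $A_x$ included in $C(x,n)$ and disjoint from $D\cup V'$. For $V=V'\cup A$ and $p\in[B\cap B_x]$ we get $\mu_p(V)=\mu_p(V')+1>(k+1)/2$. This proves $(*)_{k+1}$.
\end{proof}

\begin{proposition}\label{not-ext}
Let $\mathfrak a\leq\kappa\leq\cc$. There are isometric copies $X_1,X_2$ of $c_0(\kappa)$ in $\ell_\infty/c_0$, both with quotients of density $\cc$, and an isometry of $X_1$ onto $X_2$ which extends to no operator on $\ell_\infty/c_0$.
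\end{proposition}

\begin{proof}
Take disjoint $X,X'\subseteq2^\N$ of sizes $\mathfrak a$ and $\kappa$. Let $\{B_x:x\in X\}$ be a maximal almost disjoint family on the even numbers and $\{B_x:x\in X'\}$ an almost disjoint family on the odd numbers. Identify $\TT$ with $\N$, and consider the isometry given by $1_{[A_x]}\mapsto1_{[B_x]}$, $x\in X\cup X'$, between the closed spans $X_1,X_2$ of these functions. An extension, composed with $\pi$ and with the restriction to the even numbers, would contradict Lemma \ref{tree}.

Fix $x\in X$ and split $A_x$ into infinite sets $A,A'$. Elements of $X_1$ are constant on $[A_x]$, so each $f$ supported in $[A]$ is at distance at least $\|f\|/2$ from $X_1$. Thus the quotient by $X_1$ has density $\cc$, and likewise for $X_2$.
\end{proof}

\section{Operators from $\ell_\infty(\omega_1)$ into $\ell_\infty/c_0$ under {\sf PFA}}

Consider the space of all pairs $(u,v)$ of disjoint subsets of $\N$, with the topology of $2^\N\times2^\N$. Call $(u,v)$ and $(u',v')$ {\sl adjacent} if $(u\cap v')\cup(u'\cap v)\neq\emptyset$. This is the open graph commonly used in the study of gaps. Say that $c\subseteq\N$ {\sl strictly separates} $(u,v)$ if $u\subseteq c$ and $v\cap c=\emptyset$. The first lemma is a variant of Todorcevic's derivation of the Open Coloring Axiom from {\sf PFA}.

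\begin{lemma}\label{clique}
Assume {\sf PFA}. Let $\mathcal X_\alpha$, $\alpha<\omega_1$, be sets of pairs as above. Suppose that for each $\alpha$ and each countable $\mathcal C\subseteq\wp(\N)$, some pair in $\mathcal X_\alpha$ is strictly separated by no element of $\mathcal C$. Then there are an uncountable $K\subseteq\omega_1$ and pairwise adjacent $x_\alpha\in\mathcal X_\alpha$, $\alpha\in K$.
\end{lemma}

\begin{proof}
We use the following theorem (\cite[Theorem 4.4 and Section 8]{stevo}): under {\sf CH}, if an open graph on a separable metric space is not a countable union of independent sets, then some c.c.c. forcing adds an uncountable clique to it.

Collapse $\cc$ to $\omega_1$ with countable conditions. This adds no countable sequences of ground model elements, so the hypothesis is preserved. In the extension write $\wp(\N)=\{c_\beta:\beta<\omega_1\}$ and choose $y_\alpha\in\mathcal X_\alpha$ strictly separated by no $c_\beta$ with $\beta\leq\alpha$. An independent set of pairs is strictly separated by the union of its first coordinates, so it contains $y_\alpha$ for only countably many $\alpha$. Hence the quoted theorem applies to $\{y_\alpha:\alpha<\omega_1\}$.

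The resulting two-step iteration is proper. It adds a sequence $(\alpha_\xi,z_\xi)_{\xi<\omega_1}$ with $\alpha_\xi$ strictly increasing and $z_\xi\in\mathcal X_{\alpha_\xi}$ pairwise adjacent. The terms belong to the ground model, and a filter deciding all of them yields the lemma.
\end{proof}

The second lemma needs no additional axioms.

\begin{lemma}\label{localize}
Suppose that $S:\ell_\infty(\omega_1)\to C(\N^*)$ is an operator and $S(1_{\{\xi\}})\neq0$ for uncountably many $\xi$. There are points $p_\xi\in\N^*$ for $\xi<\omega_1$ and sets $U_a\subseteq\N$ for countable $a\subseteq\omega_1$ such that
\begin{enumerate}
\item $p_\xi\in[U_a]$ whenever $\xi\in a$,
\item for every $X\subseteq\omega_1$ there is $\alpha<\omega_1$ such that $\{U_a:a\subseteq X\setminus\alpha\}$ and $\{U_b:b\subseteq\omega_1\setminus(X\cup\alpha)\}$ are separated.
\end{enumerate}
\end{lemma}

\begin{proof}
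Put $\mu_p(d)=S(1_d)(p)$. For a clopen $W\subseteq\N^*$ and $\Gamma\subseteq\omega_1$, call $(W,\Gamma)$ {\sl large} if there is $t>1$ such that for every $\alpha<\omega_1$ we have $\mu_p(d)>t$ for some $p\in W$ and some countable $d\subseteq\Gamma\setminus\alpha$. After multiplying $S$ by a scalar, $(\N^*,\omega_1)$ is large. Let
\[
\nu(W,\Gamma)=\sup\{|\mu_p|(\Gamma):p\in W\},
\]
and let $\nu_0$ be the infimum of $\nu$ over large pairs. Fix a large $(W_0,\Gamma_0)$ with $\nu(W_0,\Gamma_0)<\nu_0+1/4$, a witness $t_0$ of its largeness, and numbers $1<t_2<t_1<t_0$.

Choose $p_\xi\in W_0$ and countable $d_\xi\subseteq\Gamma_0$ for $\xi<\omega_1$, with $\mu_{p_\xi}(d_\xi)>t_0$ and $\sup d_\xi<\min d_\eta$ for $\xi<\eta$. In particular $\min d_\xi\geq\xi$. For $X\subseteq\omega_1$ put $\Gamma(X)=\bigcup_{\xi\in X}d_\xi$ and $g_X=S(1_{\Gamma(X)})$. By Lemma \ref{rosenthal}~(1), after passing to an uncountable subsequence, $g_X(p_\xi)>t_1$ whenever $\xi\in X$. Choose a clopen $W$ and sets $U_a$ such that
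\begin{gather*}
W_0\cap\{g_{\omega_1}\geq t_1\}\subseteq W\subseteq W_0\cap\{g_{\omega_1}>1\},\\
W\cap\{g_a\geq t_1\}\subseteq[U_a]\subseteq W\cap\{g_a>t_2\}.
\end{gather*}
Then (1) holds.

We claim that for each $X\subseteq\omega_1$ there is $\alpha$ such that $g_X<1/3$ on $[U_b]$ for all countable $b\subseteq\omega_1\setminus(X\cup\alpha)$. Suppose not, and take a clopen $W'$ between $W\cap\{g_X\geq1/3\}$ and $W\cap\{g_X>1/4\}$. For every $\alpha$ there are then a countable $b\subseteq\omega_1\setminus(X\cup\alpha)$ and $p\in W'\cap[U_b]$, and so $\mu_p(\Gamma(b))>t_2$. Thus $(W',\Gamma(\omega_1\setminus X))$ is large. But $|\mu_p|(\Gamma(X))>1/4$ for all $p\in W'$, so
\[
\nu(W',\Gamma(\omega_1\setminus X))\leq\nu(W_0,\Gamma_0)-1/4<\nu_0 .
\]
This contradiction proves the claim.

Given $X$, let $\alpha$ satisfy the claim for both $X$ and $\omega_1\setminus X$. Then $g_X<1/3$ on $[U_b]$ for $b\subseteq\omega_1\setminus(X\cup\alpha)$, while $g_X=g_{\omega_1}-g_{\omega_1\setminus X}>2/3$ on $[U_a]$ for $a\subseteq X\setminus\alpha$. A clopen set between $\{g_X\geq2/3\}$ and $\{g_X>1/3\}$ gives (2).
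\end{proof}

\begin{proposition}\label{pfa}
Assume {\sf PFA}. If $S:\ell_\infty(\omega_1)\to\ell_\infty/c_0$ is an operator, then $S(1_{\{\xi\}})=0$ for all but countably many $\xi$.
\end{proposition}

\begin{proof}
Otherwise take $p_\xi$ and $U_a$ from Lemma \ref{localize}. They have the following property.
\begin{itemize}
\item[$(\dagger)$] If $K\subseteq\omega_1$ is uncountable and $a_\alpha,b_\alpha$ are disjoint countable subsets of $\omega_1\setminus\alpha$ for $\alpha\in K$, then $\{U_{a_\alpha}:\alpha\in K'\}$ and $\{U_{b_\alpha}:\alpha\in K'\}$ are separated for some uncountable $K'\subseteq K$.
\end{itemize}
To see this, thin out $K$ so that the sets $a_\alpha\cup b_\alpha$ are pairwise disjoint, and apply Lemma \ref{localize}~(2) to $X=\bigcup_{\alpha\in K}a_\alpha$.

By $(\dagger)$ there is $\alpha_0$ such that $U_a\cap U_b$ is finite for all disjoint countable $a,b\subseteq\omega_1\setminus\alpha_0$. For each $\alpha$ fix a countably infinite $I_\alpha\subseteq\omega_1\setminus(\alpha\cup\alpha_0)$, and let
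\[
\mathcal X_\alpha=\{(U_a\setminus U_{I_\alpha\setminus a},\ U_{I_\alpha\setminus a}\setminus U_a):a\subseteq I_\alpha\}.
\]
If $c$ strictly separates the pair corresponding to $a$, then $a=\{\xi\in I_\alpha:p_\xi\in[c]\}$ by Lemma \ref{localize}~(1). So each $c$ works for at most one $a\subseteq I_\alpha$, and Lemma \ref{clique} gives pairwise adjacent $(u_\alpha,v_\alpha)\in\mathcal X_\alpha$ for uncountably many $\alpha$.

By $(\dagger)$ we may thin these out to an uncountable family for which there are $c\subseteq\N$ and $n\in\N$ such that $u_\alpha\setminus n\subseteq c$, $(v_\alpha\setminus n)\cap c=\emptyset$, and $u_\alpha\cap n$ and $v_\alpha\cap n$ do not depend on $\alpha$. No two of the remaining pairs are adjacent, a contradiction.
\end{proof}

\section{Extending operators to small superspaces under $\MAl(\kappa)$}

Throughout this section $H$ is a vector space over $\Q$, $I$ is a set of ordinals and $\phi=(\phi_i)_{i\in\N}$ is a sequence of functionals on $H$. We use the notation of Section \ref{s-systems}. The sequence $\phi$ will be a lifting of the operator to be extended. A condition extends finitely many $\phi_i$ to finitely many new vectors and imposes finitely many bounds on the later extensions.

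\begin{definition}\label{def-S}
$\Ss=\Ss(\phi,I)$ consists of all $\sigma=(n_\sigma,F_\sigma,s_\sigma,A_\sigma)$ such that
\begin{enumerate}
\item[(a)] $n_\sigma\in\N$, $F_\sigma\subseteq I$ is finite and $s_\sigma:n_\sigma\times F_\sigma\to\Q$,
\item[(b)] $A_\sigma$ is a system in $E_{F_\sigma}$ which has a solution over $\phi_i$ for every $i\geq n_\sigma$.
\end{enumerate}
We let $\tau\leq\sigma$ if
\begin{enumerate}
\item[(i)] $n_\tau\geq n_\sigma$, $F_\tau\supseteq F_\sigma$, $s_\tau\supseteq s_\sigma$ and $A_\tau\supseteq A_\sigma$,
\item[(ii)] $\phi_i\oplus s_\tau(i,\cdot)$ solves $A_\sigma$ whenever $n_\sigma\leq i<n_\tau$.
\end{enumerate}
\end{definition}

This is a partial order whose greatest element is the {\sl trivial} quadruple $(0,\emptyset,\emptyset,\emptyset)$. For an ordinal $\beta$ put
\[
\sigma|\beta=\big(n_\sigma,\ F_\sigma\cap\beta,\ s_\sigma|(n_\sigma\times(F_\sigma\cap\beta)),\ A_\sigma|(I\cap\beta)\big).
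\]
Then $\sigma|\beta\in\Ss$ and $\sigma\leq\sigma|\beta$, and $\tau\leq\sigma$ implies $\tau|\beta\leq\sigma|\beta$. The first lemma is needed only in Section 6.

\begin{lemma}\label{S-amalg}
Suppose that $\sigma,\tau\in\Ss$, $A_\sigma$ is closed, $F_\tau\subseteq\beta$ and $\tau\leq\sigma|\beta$. There is $\rho\leq\sigma$ in $\Ss$ of the form $(n_\tau,F_\sigma\cup F_\tau,s,A_\sigma\cup A_\tau)$ such that $\rho|\beta=\tau$.
\end{lemma}

\begin{proof}
The set $F_\tau$ is an initial segment of $F_\sigma\cup F_\tau$. For $i<n_\sigma$ let $s(i,\cdot)=s_\sigma(i,\cdot)\cup s_\tau(i,\cdot)$. For $n_\sigma\leq i<n_\tau$ the functional $\phi_i\oplus s_\tau(i,\cdot)$ solves $A_\sigma|F_\tau$. By Lemma \ref{FM}~(2) it extends to a solution of $A_\sigma$, which defines $s(i,\cdot)$. For $i\geq n_\tau$, a solution of $A_\tau\supseteq A_\sigma|F_\tau$ over $\phi_i$ on $E_{F_\tau}$ extends in the same way to a solution of $A_\sigma\cup A_\tau$.
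\end{proof}

From now on we also fix a real-valued seminorm $\|\cdot\|$ on $E_I$ such that
\begin{equation}\label{dominated}
\limsup_i|\phi_i(y)|\leq\|y\|\qquad(y\in H).
\end{equation}
A bound $(w,t)$ is {\sl admissible} if $2\|w\|<t$. A condition $\sigma$ is admissible if all bounds in $A_\sigma$ are.

\begin{lemma}\label{eventually}
If $\|w\|<t$ for all $(w,t)$ in a system $A$, then $A$ has a solution over $\phi_i$ for all but finitely many $i$.
\end{lemma}

\begin{proof}
By Lemma \ref{FM}~(1) and \eqref{dominated}, almost every $\phi_i$ solves the finite system $\overline A|\emptyset$ in $H$. Apply Lemma \ref{FM}~(2) to $\overline A$ and $J=\emptyset$.
\end{proof}

\begin{lemma}\label{S-dense}
If $\sigma\in\Ss$ and $(w,t)$ are admissible and $m\in\N$, then there is $\tau\leq\sigma$ with $n_\tau\geq m$ and $A_\tau=A_\sigma\cup\{(w,t)\}$.
\end{lemma}

\begin{proof}
Let $F_\tau=F_\sigma\cup\supp w$. By Lemma \ref{eventually}, choose $n_\tau\geq m,n_\sigma$ so that (b) of Definition \ref{def-S} holds. For $i<n_\sigma$ extend $s_\sigma(i,\cdot)$ by zeros. For $n_\sigma\leq i<n_\tau$ obtain $s_\tau(i,\cdot)$ from a solution of $A_\sigma$ over $\phi_i$.
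\end{proof}

\begin{lemma}\label{generic}
Suppose that $\|w\|=\|J(w)\|$, where $J$ is a $\Q$-linear map from $E_I$ onto a dense subset of a Banach space $Z$. Let $\GG\subseteq\Ss$ be downward directed, and suppose that for each admissible $(w,t)$ and $m\in\N$ there is $\sigma\in\GG$ with $(w,t)\in A_\sigma$ and $n_\sigma\geq m$. Then there is an operator $S:Z\to\ell_\infty/c_0$ such that $\|S\|\leq2$ and $S(J(y))=\pi((\phi_i(y))_i)$ for $y\in H$.
\end{lemma}

\begin{proof}
Since $(e_\beta,t)$ is admissible for large $t$, the union $s=\bigcup_{\sigma\in\GG}s_\sigma$ is a function on $\N\times I$. Let $\psi_i=\phi_i\oplus s(i,\cdot)$. Suppose that $\sigma\in\GG$, $(w,t)\in A_\sigma$ and $i\geq n_\sigma$. There is $\tau\leq\sigma$ in $\GG$ with $n_\tau>i$, so $|\psi_i(w)|\leq t$. It follows that $\limsup_i|\psi_i(w)|\leq2\|J(w)\|$ for every $w\in E_I$. Hence $J(w)\mapsto\pi((\psi_i(w))_i)$ is a well defined $\Q$-linear $2$-Lipschitz map. Its continuous extension to $Z$ is the required $S$.
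\end{proof}

To prove the chain condition, we isolate information about $\sigma$ which guarantees its compatibility with other conditions.

\begin{definition}\label{def-label}
Let $R\subseteq I$ be finite. An $R$-label is a quadruple $(n,N,x,L)$, where $n\leq N$ are in $\N$, $x:N\times R\to\Q$ and $L$ is a system in $E_R$. A condition $\sigma\in\Ss$ with $R\subseteq F_\sigma$ carries this label if
\begin{enumerate}
\item $n_\sigma=n$ and $s_\sigma$ agrees with $x$ on $n\times R$,
\item for $n\leq i<N$ the functional $\phi_i\oplus x(i,\cdot)$ extends to a solution of $A_\sigma$,
\item for every $i\geq N$ there is a solution $u:E_R\to\Q$ of $L$ over $\phi_i$ such that, for every solution $v:E_R\to\Q$ of $L$ over $\phi_i$, the functional $(u+v)/2$ extends to a solution of $A_\sigma$.
\end{enumerate}
\end{definition}

This definition does not mention the seminorm, which will be essential in Section~6.

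\begin{lemma}\label{link}
Suppose that $\sigma,\tau\in\Ss$ carry the same $R$-label $(n,N,x,L)$, where $R=F_\sigma\cap F_\tau$. Then $(n,F_\sigma\cup F_\tau,s_\sigma\cup s_\tau,A_\sigma\cup A_\tau)$ belongs to $\Ss$ and extends both $\sigma$ and $\tau$.
\end{lemma}

\begin{proof}
By (1) of Definition \ref{def-label}, $s_\sigma\cup s_\tau$ is a function. It remains to solve $A_\sigma\cup A_\tau$ over $\phi_i$ for $i\geq n$. Since $F_\sigma\cap F_\tau=R$, it suffices to find a functional on $E_R$ over $\phi_i$ which extends both to a solution of $A_\sigma$ and to a solution of $A_\tau$. For $i<N$ take $\phi_i\oplus x(i,\cdot)$. For $i\geq N$ let $u_\sigma,u_\tau$ be given by (3) for $\sigma$ and $\tau$. Both solve $L$, so $(u_\sigma+u_\tau)/2$ works.
\end{proof}

Call $D\subseteq E_R$ {\sl sufficient} if for all $w\in E_R$ and $t>\|w\|$ there is $w'\in D$ with $w'-w\in H$ and $\|w'\|<t$. For finite $R$ the quotient $E_R/H$ is countable, so a countable sufficient set exists: take from each coset a sequence along which the seminorm tends to its infimum on the coset. Let $\Lambda(R,D)$ be the set of $R$-labels with $L\subseteq D\times\Q_{>0}$. It is countable if $D$ is.

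\begin{lemma}\label{labels}
If $\sigma\in\Ss$ is admissible, $R\subseteq F_\sigma$ and $D\subseteq E_R$ is sufficient, then $\sigma$ carries a label from $\Lambda(R,D)$.
\end{lemma}

\begin{proof}
Reorder $F_\sigma$ so that $R$ is an initial segment, take the closure of $A_\sigma$ for this order, and let $B$ be its restriction to $R$. By Lemma \ref{FM}, applied with the seminorm $2\|\cdot\|$, all bounds in $B$ are admissible, and every solution of $B$ on $E_R$ extends to a solution of $A_\sigma$.

Write $B=\{(w_k,t_k):k<m\}$. Choose $w_k'\in D$ with $w_k'-w_k\in H$ and $\|w_k'\|<t_k/2$, and put
\[
L=\{(w_k',t_k/2):k<m\},\qquad B'=\{(w_k,t_k/2):k<m\}.
\]
By Lemma \ref{eventually} there is $N\geq n_\sigma$ such that $L\cup B'$ has a solution over $\phi_i$ for all $i\geq N$. Fix $i\geq N$ and such a solution $u$ on $E_R$, and let $v$ be any solution of $L$ over $\phi_i$ on $E_R$. Since $v-u$ vanishes on $H$,
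\[
\Big|\frac{u+v}{2}(w_k)\Big|=\Big|u(w_k)+\frac{v(w_k')-u(w_k')}{2}\Big|\leq\frac{t_k}{2}+\frac{t_k}{2}=t_k .
\]
So $(u+v)/2$ solves $B$, and (3) of Definition \ref{def-label} holds. Finally, define $x(i,\cdot)$ from $s_\sigma$ for $i<n_\sigma$, and from a solution of $A_\sigma$ over $\phi_i$ for $n_\sigma\leq i<N$. Then $\sigma$ carries $(n_\sigma,N,x,L)$.
\end{proof}

\begin{lemma}\label{linked}
If $|I|\leq\cc$, the admissible elements of $\Ss$ form a $\sigma$-linked order.
\end{lemma}

\begin{proof}
Fix an injection $h:I\to2^\N$. For each finite $R\subseteq I$ fix a countable sufficient $D_R$ and an enumeration of $\Lambda(R,D_R)$ by natural numbers. Given an admissible $\sigma$, choose $k$ such that $\beta\mapsto h(\beta)|k$ is injective on $F_\sigma$. For each $R\subseteq F_\sigma$ let $m(\sigma,R)$ be the number of a label in $\Lambda(R,D_R)$ carried by $\sigma$. Assign to $\sigma$ the integer $k$ and the finite function
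\[
\{h(\beta)|k:\beta\in R\}\longmapsto m(\sigma,R)\qquad(R\subseteq F_\sigma).
\]
There are countably many possible assignments. If $\sigma$ and $\tau$ get the same one, then $m(\sigma,R)=m(\tau,R)$ for $R=F_\sigma\cap F_\tau$. Lemma \ref{link} gives a common extension, and it is admissible.
\end{proof}

\begin{proposition}\label{ma}
Let $\kappa$ be infinite and assume $\MAl(\kappa)$. If $Y\subseteq Z$ are Banach spaces of density at most $\kappa$, then every operator $T:Y\to\ell_\infty/c_0$ has an extension to $Z$ of norm at most $2\|T\|$.
\end{proposition}

\begin{proof}
We may assume that $\|T\|=1$. Let $H$ be a dense $\Q$-linear subspace of $Y$ of size at most $\kappa$. Choosing representatives with rational coordinates for the values of $T$ on a Hamel basis of $H$, we get functionals $\phi_i$ with $\pi((\phi_i(y))_i)=T(y)$ for $y\in H$. Let $I=\kappa$, and let $J:E_I\to Z$ be a $\Q$-linear map with dense range which is the identity on $H$. The seminorm $\|w\|=\|J(w)\|$ satisfies \eqref{dominated}.

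There are $\kappa$ admissible bounds. By Lemmas \ref{S-dense} and \ref{linked}, the axiom yields a filter of admissible conditions as in Lemma \ref{generic}. The resulting operator agrees with $T$ on $H$, and so on $Y$.
\end{proof}

\section{Extending operators to all superspaces in a forcing extension}

Fix an uncountable $\lambda=\lambda^{<\lambda}$; it is regular. It is enough to extend operators to the spaces $\ell_\infty(\theta)$, $\theta<\lambda$. These acquire new elements cofinally often in the construction, so each extension has to be built along a whole final segment of it.

Let $H$ be the vector space over $\Q$ with basis $(h_\xi)_{\xi<\lambda}$. In each model under consideration, let $Z=\bigcup_{\theta<\lambda}\ell_\infty(\theta)$, a closed subspace of $\ell_\infty(\lambda)$. A {\sl task} is a pair $(j,\phi)$, where $j:H\to Z$ is $\Q$-linear, $\phi=(\phi_i)_{i\in\N}$ is a sequence of functionals on $H$ with $\limsup_i|\phi_i(y)|\leq\|j(y)\|$ for $y\in H$, and for some $\theta<\lambda$ the map $j$ and all $\phi_i$ vanish at every $h_\xi$ with $\xi\geq\theta$. Tasks and elements of $Z$ are coded by bounded subsets of $\lambda$.

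By recursion we define forcings $\PP_\alpha$ for $\alpha\leq\lambda$, each a complete suborder of the later ones. For $\alpha<\lambda$ we also choose $\PP_\alpha$-names for a task $(j^\alpha,\phi^\alpha)$ and for an element $z_\alpha\in Z$. The choice of these names is arbitrary until Proposition \ref{model}.

For $\delta<\lambda$ let $E^\delta=E_{[\delta,\lambda)}$ and $\Ss^\delta=\Ss(\phi^\delta,[\delta,\lambda))$. For $w=y+\sum_\beta c_\beta e_\beta\in E^\delta$, where $y\in H$, put
\[
J^\delta(w)=j^\delta(y)+\sum_\beta c_\beta z_\beta,\qquad \hgt(w)=\max(\{\delta\}\cup\supp w).
\]
Admissibility in $E^\delta$ refers to the seminorm $\|J^\delta(w)\|$, whose value at $w$ is determined in the extension by $\PP_{\hgt(w)}$. Vectors, systems, quadruples and labels are all ground model objects. The statements ``$\sigma\in\Ss^\delta$'', ``$\tau\leq\sigma$'' and ``$\sigma$ carries a given label'' depend only on $\phi^\delta$ and quantify only over integers and finite sequences of rationals. So they are absolute between the extension by $\PP_\delta$ and all larger ones.

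A {\sl precondition} is a function $p$ on $\lambda$ with values $p(\delta)=(n^p_\delta,F^p_\delta,s^p_\delta,A^p_\delta)$ such that
\begin{itemize}
\item $n^p_\delta\in\N$, $F^p_\delta\subseteq[\delta,\lambda)$ is finite and $A^p_\delta$ is a system in $E_{F^p_\delta}$,
\item $s^p_\delta$ assigns to each element of $n^p_\delta\times F^p_\delta$ a $\PP_\delta$-name for a rational, given as a function from a maximal antichain into $\Q$,
\item the set $d(p)$ of those $\delta$ for which $p(\delta)$ is not trivial is finite.
\end{itemize}
We regard $p(\delta)$ as a $\PP_\delta$-name for a quadruple. Define $p|\beta$ by letting $(p|\beta)(\delta)$ be $p(\delta)|\beta$ for $\delta<\beta$ and trivial for $\delta\geq\beta$. Say that $p$ is {\sl closed} if all $A^p_\delta$ are closed, and let $\overline p$ be obtained by replacing each $A^p_\delta$ with its closure.

\begin{definition}\label{def-P}
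$\PP_\alpha$ consists of all preconditions $p=p|\alpha$ such that $p|\beta\in\PP_\beta$ for every $\beta<\alpha$ and, for every $\delta<\alpha$,
\begin{enumerate}
\item[(a)] $p|\delta$ forces in $\PP_\delta$ that $p(\delta)\in\Ss^\delta$,
\item[(b)] if $(w,t)\in A^p_\delta$, then $p|\hgt(w)$ forces in $\PP_{\hgt(w)}$ that $(w,t)$ is admissible.
\end{enumerate}
We let $q\leq p$ if $q|\delta$ forces $q(\delta)\leq p(\delta)$ for every $\delta<\alpha$.
\end{definition}

The following facts come by induction from the remarks after Definition \ref{def-S}. The relation $\leq$ is a preorder. For $\beta<\alpha$ we have $\PP_\beta\subseteq\PP_\alpha$, with the same order. Always $p\leq p|\beta$, and $q\leq p$ implies $q|\beta\leq p|\beta$. In particular, incompatible elements of $\PP_\beta$ stay incompatible in $\PP_\alpha$. For limit $\alpha$ we have $\PP_\alpha=\bigcup_{\beta<\alpha}\PP_\beta$.

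The next three lemmas are part of the recursion. When proving them for $\alpha$ we assume them below $\alpha$, which is also what makes Definition \ref{def-P} meaningful at $\alpha$.

\begin{lemma}\label{criterion}
Let $\mathcal P\subseteq\PP_\alpha$ and let $r=r|\alpha$ be a precondition. Suppose that for each $\delta<\alpha$
\begin{enumerate}
\item every $(w,t)\in A^r_\delta$ is forced to be admissible by $p|\hgt(w)$ for some $p\in\mathcal P$,
\item if $r|\delta\in\PP_\delta$ and $r|\delta\leq p|\delta$ for all $p\in\mathcal P$, then $r|\delta$ forces that $r(\delta)\in\Ss^\delta$ and that $r(\delta)\leq p(\delta)$ for all $p\in\mathcal P$.
\end{enumerate}
Then $r\in\PP_\alpha$ and $r\leq p$ for all $p\in\mathcal P$.
\end{lemma}

\begin{proof}
We show by induction on $\beta\leq\alpha$ that $r|\beta\in\PP_\beta$ and $r|\beta\leq p|\beta$ for $p\in\mathcal P$. For $\delta<\beta$, the inductive hypothesis and (2) show that $r|\delta$ forces $r(\delta)|\beta\in\Ss^\delta$ and $r(\delta)|\beta\leq p(\delta)|\beta$. A bound $(w,t)$ occurring in $r|\beta$ has $\hgt(w)<\beta$, so by the inductive hypothesis and (1) it is forced to be admissible by $r|\hgt(w)$.
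\end{proof}

\begin{lemma}\label{P-amalg}
Suppose that $p\in\PP_\alpha$ is closed, $\beta\leq\alpha$, $q\in\PP_\beta$ and $q\leq p|\beta$. There is $r\leq p$ in $\PP_\alpha$ such that $r|\beta=q$ and $r(\delta)=p(\delta)$ for $\delta\geq\beta$. If $q$ is closed, so is $r$.
\end{lemma}

\begin{proof}
Let $\delta<\beta$. Then $q|\delta$ forces that $\sigma=p(\delta)$ and $\tau=q(\delta)$ satisfy the hypotheses of Lemma \ref{S-amalg}. So we can define
\[
r(\delta)=(n^q_\delta,\ F^p_\delta\cup F^q_\delta,\ s,\ A^p_\delta\cup A^q_\delta),
\]
where $s$ extends $s^q_\delta$ by names for the remaining values given by that lemma. Then $r(\delta)|\beta=q(\delta)$, and $q|\delta$ forces $r(\delta)\in\Ss^\delta$ and $r(\delta)\leq p(\delta),q(\delta)$. Put $r(\delta)=p(\delta)$ for $\delta\geq\beta$, and apply Lemma \ref{criterion} with $\mathcal P=\{p,q\}$. The last assertion follows from Lemma \ref{FM}~(3).
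\end{proof}

\begin{lemma}\label{complete}
Let $\beta\leq\alpha$.
\begin{enumerate}
\item If $p\in\PP_\alpha$, then $\overline p\in\PP_\alpha$ and $\overline p\leq p$.
\item $\PP_\beta$ is a complete suborder of $\PP_\alpha$.
\item If a closed $p\in\PP_\alpha$ forces an absolute statement about $\PP_\beta$-names, then $p|\beta$ forces it in $\PP_\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{P-amalg}, if $p$ is closed, then every extension of $p|\beta$ in $\PP_\beta$ is compatible with $p$. So (2) and (3) follow from (1).

In (1) only the case $\alpha=\gamma+1$ needs an argument. By the inductive hypothesis, $q=\overline{p|\gamma}$ belongs to $\PP_\gamma$ and $q\leq p|\gamma$. All bounds in $p$ have heights at most $\gamma$, so $q$ forces in $\PP_\gamma$ that they are admissible. By Lemma \ref{FM}~(1), $q$ forces the same about each bound $(w,t)$ in $\overline p$. By (3) for $\gamma$, this is already forced by $q|\hgt(w)$. Hence $r=\overline p$ and $\mathcal P=\{p,q\}$ satisfy (1) of Lemma \ref{criterion}. They satisfy (2) as well, because closing a system preserves its solutions and respects inclusions.
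\end{proof}

\begin{lemma}\label{ccc}
For every $\alpha\leq\lambda$, each uncountable subset of $\PP_\alpha$ has an uncountable subset of pairwise compatible elements. In particular $\PP_\alpha$ is c.c.c.
\end{lemma}

\begin{proof}
We argue by induction on $\alpha$. Let $\delta<\alpha$, let $R\subseteq[\delta,\alpha)$ be finite, and put $\beta=\max(\{\delta\}\cup R)<\alpha$. In the extension by $\PP_\beta$ the seminorm on $E_R\subseteq E^\delta$ is determined and has a countable sufficient set. Since $\PP_\beta$ is c.c.c., that set is forced to lie in a countable ground model set $D^\delta_R\subseteq E_R$. Then $D^\delta_R$ is forced to be sufficient, by $\PP_\beta$ and hence by $\PP_\alpha$. Let $\Lambda^\delta_R=\Lambda(R,D^\delta_R)$, a countable set in the ground model.

Say that $p\in\PP_\alpha$ is {\sl labelled at} $\delta$ if for every $R\subseteq F^p_\delta$ there is a label in $\Lambda^\delta_R$ which $p|\delta$ forces $p(\delta)$ to carry. We claim that the conditions $p$ labelled at all $\delta\in d(p)$ are dense.

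Let $p$ be closed and $\delta\in d(p)$. Then $p$ forces that $p(\delta)$ is admissible. By Lemma \ref{labels}, applied with $I=F^p_\delta$, it forces that for each $R\subseteq F^p_\delta$ the quadruple $p(\delta)$ carries some label from $\Lambda^\delta_R$. This is an absolute statement about $\PP_\delta$-names, so $p|\delta$ forces it by Lemma \ref{complete}~(3). Choose a closed $q\leq p|\delta$ in $\PP_\delta$ which decides such a label for each $R$. Lemma \ref{P-amalg} gives a closed $r\leq p$ with $r|\delta=q$ and $r(\delta')=p(\delta')$ for all $\delta'\geq\delta$. So $r$ is labelled at $\delta$, and at every $\delta'>\delta$ at which $p$ was labelled.

Start this procedure at $\delta=\max d(p)$, repeat it for $r$ at the largest element of $d(r)\cap\delta$, and so on. The ordinals treated decrease, so after finitely many steps none is left. As closed conditions are dense, the claim follows.

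Now consider $\omega_1$ conditions. We may assume that they are as in the claim. Passing to an uncountable subfamily, we may also assume that
\begin{itemize}
\item the sets $d(p)$ form a $\Delta$-system with root $d$,
\item for each $\delta\in d$ the sets $F^p_\delta$ form a $\Delta$-system with root $R_\delta$,
\item for each $\delta\in d$ there is one $R_\delta$-label which $p|\delta$ forces $p(\delta)$ to carry, for all $p$ in the family.
\end{itemize}
Let $p,q$ be two members of the family. For $\delta\notin d$ let $r(\delta)=p(\delta)$ if $\delta\in d(p)$, and $r(\delta)=q(\delta)$ otherwise. For $\delta\in d$ we have $n^p_\delta=n^q_\delta$, and we let
\[
r(\delta)=(n^p_\delta,\ F^p_\delta\cup F^q_\delta,\ s,\ A^p_\delta\cup A^q_\delta),
\]
where $s$ agrees with $s^p_\delta$ on the domain of the latter and with $s^q_\delta$ elsewhere. Condition (1) of Lemma \ref{criterion} for $\mathcal P=\{p,q\}$ is immediate, and (2) follows from Lemma \ref{link}. So $r$ is a common extension of $p$ and $q$.
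\end{proof}

\begin{lemma}\label{P-dense}
Suppose that $m\in\N$, $\delta<\lambda$, and $p\in\PP_\lambda$ forces that a bound $(w,t)$ in $E^\delta$ is admissible. There is $r\leq p$ with $(w,t)\in A^r_\delta$ and $n^r_\delta\geq m$.
\end{lemma}

\begin{proof}
We may assume that $p$ is closed. By Lemma \ref{S-dense}, $p$ forces that there is $\tau\leq p(\delta)$ in $\Ss^\delta$ with $n_\tau\geq m$ and $A_\tau=A^p_\delta\cup\{(w,t)\}$. By Lemma \ref{complete}~(3), $p|\delta$ forces this too, and $p|\hgt(w)$ forces that $(w,t)$ is admissible. Let $q\leq p|\delta$ in $\PP_\delta$ decide such a $\tau$. By Lemma \ref{P-amalg} there is $p'\leq p$ with $p'|\delta=q$ and $p'(\delta)=p(\delta)$. Obtain $r$ from $p'$ by replacing $p'(\delta)$ with $\tau$, and apply Lemma \ref{criterion} with $\mathcal P=\{p'\}$.
\end{proof}

\begin{proposition}\label{model}
The names can be chosen so that $\PP_\lambda$ forces that $\cc=\lambda$ and $\ell_\infty/c_0$ is universally $(2,\cc)$-injective.
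\end{proposition}

\begin{proof}
By Lemma \ref{ccc} and $\lambda^{<\lambda}=\lambda$ we get inductively that $|\PP_\alpha|\leq\lambda$, and that there are at most $\lambda$ nice $\PP_\alpha$-names for bounded subsets of $\lambda$. Since $\lambda$ is regular and $\PP_\lambda=\bigcup_{\alpha<\lambda}\PP_\alpha$ is c.c.c., every bounded subset of $\lambda$ in the final extension belongs to an intermediate one. So the usual bookkeeping lets us choose the names in such a way that, in the final extension, every task equals $(j^\delta,\phi^\delta)$ for some $\delta$, and every element of $Z$ equals $z_\beta$ for cofinally many $\beta$.

Work in the extension by a generic filter $G\subseteq\PP_\lambda$. Let $Y$ have density at most $\theta$, where $\omega\leq\theta<\lambda$, and let $T:Y\to\ell_\infty/c_0$ have norm one. Identify $Y$ isometrically with a subspace of $\ell_\infty(\theta)\subseteq Z$. Let $\{j(h_\xi):\xi<\theta\}$ be dense in $Y$, and let $(\phi_i(h_\xi))_i$ be a representative of $T(j(h_\xi))$ with rational coordinates. With zero values for $\xi\geq\theta$ this defines a task, say $(j^\delta,\phi^\delta)$.

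The map $J^\delta$ is onto $Z$. The values of $p(\delta)$ for $p\in G$ form a downward directed subset of $\Ss^\delta$, which satisfies the hypothesis of Lemma \ref{generic} by Lemma \ref{P-dense}. So $T$ has an extension $S:Z\to\ell_\infty/c_0$ with $\|S\|\leq2$. If $Y'$ is any superspace of $Y$, the Hahn--Banach theorem extends the inclusion of $Y$ in $\ell_\infty(\theta)$ to a norm one operator $V:Y'\to\ell_\infty(\theta)$. Then $S\circ V$ extends $T$ and has norm at most $2$. Thus $\ell_\infty/c_0$ is universally $(2,\lambda)$-injective.

Counting names gives $\cc\leq\lambda$. If $\cc<\lambda$, then $\ell_\infty/c_0$ would be $c_0(\cc)$-extensible, contrary to Proposition \ref{not-ext}.
\end{proof}

\section{Questions}

Under {\sf PFA} the space $\ell_\infty/c_0$ is $c_0(\omega_1)$-automorphic by \cite{KR}, although it is not universally $c_0(\omega_1)$-injective. So Theorem \ref{main-pfa} does not rule out that item (2) of Theorem \ref{main} follows from a forcing axiom. We have not been able to decide this. By Lemma \ref{shear} it would be enough to answer the following positively.

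\begin{question}
Does Martin's axiom, or {\sf PFA}, imply that $\ell_\infty/c_0$ is $\cc$-extensible?
\end{question}

In Section 4, {\sf PFA} enters only through Lemma \ref{clique}, which suggests our second question.

\begin{question}
Does the Open Coloring Axiom imply that $\ell_\infty(\omega_1)$ does not embed isomorphically into $\ell_\infty/c_0$?
\end{question}

\begin{thebibliography}{99}

\bibitem{aleph} A. Avil\'es, F. Cabello S\'anchez, J. M. F. Castillo, M. Gonz\'alez, Y. Moreno, \emph{$\aleph$-injective Banach spaces and $\aleph$-projective compacta}, Rev. Mat. Iberoam. 31 (2015), 575--600.

\bibitem{book} A. Avil\'es, F. Cabello S\'anchez, J. M. F. Castillo, M. Gonz\'alez, Y. Moreno, \emph{Separably injective Banach spaces}, Lecture Notes in Math. 2132, Springer, 2016.

\bibitem{AT} A. Avil\'es, S. Todorcevic, \emph{Multiple gaps}, Fund. Math. 213 (2011), 15--42.

\bibitem{bfz} J. Baumgartner, R. Frankiewicz, P. Zbierski, \emph{Embedding of Boolean algebras in $P(\omega)/\mathrm{fin}$}, Fund. Math. 136 (1990), 187--192.

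\bibitem{douwen} E. K. van Douwen, \emph{The integers and topology}, in: Handbook of set-theoretic topology, North-Holland, 1984, 111--167.

\bibitem{dow} A. Dow, \emph{PFA and complemented subspaces of $\ell_\infty/c_0$}, J. Log. Anal. 8 (2016).

\bibitem{KR} P. Koszmider, M. Rojek, \emph{Almost disjoint families and some automorphic and injective properties of $\ell_\infty/c_0$}, arXiv:2509.22376.

\bibitem{kunen} K. Kunen, \emph{Set theory. An introduction to independence proofs}, North-Holland, 1980.

\bibitem{LHS} C. Lambie-Hanson, D. Schrittesser, \emph{Generalized almost disjoint families and injective Banach spaces}, arXiv:2606.02040.

\bibitem{laver} R. Laver, \emph{Linear orders in $(\omega)^\omega$ under eventual dominance}, in: Logic Colloquium '78, North-Holland, 1979, 299--302.

\bibitem{LR} J. Lindenstrauss, H. P. Rosenthal, \emph{Automorphisms in $c_0$, $\ell_1$ and $m$}, Israel J. Math. 7 (1969), 227--239.

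\bibitem{MP} W. Marciszewski, G. Plebanek, \emph{Extension operators and twisted sums of $c_0$ and $C(K)$ spaces}, J. Funct. Anal. 274 (2018), 1491--1529.

\bibitem{rosenthal} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. 37 (1970), 13--36.

\bibitem{stevo} S. Todorcevic, \emph{Partition problems in topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.

\end{thebibliography}

\end{document}
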